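# Production threshold and cross section of noncommutative geometry inspired black holes at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collider studies of noncommutative geometry inspired black holes postulate their production cross section, usually as a black disk that switches on at the remnant mass. We derive a cross section from the geometry of the model, using trapped surfaces at nonzero impact parameter. The lightlike limit of the metric is a shock wave with a ring-shaped source. Two such waves form a Penrose-type trapped surface only at energies of at least $M_c$, which exceeds the remnant mass by 2.4% to 5.9% for two to seven extra dimensions. At every higher energy we obtain a closed-form lower bound on the cross section. Near threshold we optimize over surfaces of all shapes and determine the trapped-surface cross section exactly through second order in $\ln(\sqrt{\hat s}/M_c)$. It rises linearly from zero. We describe the consequences for the rate and for the energy available in the decay at the Large Hadron Collider (LHC).

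## 1 Introduction

Noncommuting coordinates limit how sharply a source can be localized. Nicolini, Smailagic, and Spallucci [1] modelled this by keeping Einstein's equations and replacing a point mass with a gaussian of width $\sqrt\theta$. Rizzo [2] extended their solution to $n$ large extra dimensions:

$$
ds^2=-(1-U)\,dt^2+\frac{d\bar r^2}{1-U}+\bar r^2d\Omega_d^2,\qquad
U=\frac{16\pi Gm}{d\,\Omega_d\,\bar r^{\,d-1}}\,P\!\left(\frac{d+1}{2},\frac{\bar r^2}{4\theta}\right). \tag{1}
$$

Here $d=n+2$, $\Omega_d$ is the area of the unit $d$-sphere, $P$ is the regularized lower incomplete gamma function, and $8\pi G=(2\pi)^n/M_D^{n+2}$. We take $n\ge1$. A horizon exists only for $m\ge m_{\min}$. The outer horizon radius $r_g$ takes its smallest value $r_0$ at $m_{\min}$, where evaporation ends in a remnant.

Gingrich [3] studied this model at the LHC with the assumed parton cross section $\pi r_g^2\,\Theta(\sqrt{\hat s}-m_{\min})$. He found that the black holes are mostly produced just above the remnant mass and therefore give soft events. Both the rate and the signature thus depend on the assumed threshold behaviour. The description of the decay has since been refined with greybody factors [4, 5]. For production, Mureika, Nicolini, and Spallucci [6] suppressed small impact parameters and smoothed the step with an error function, but these modifications were also postulated.

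For point particles, the cross section is bounded by constructing trapped surfaces in the collision of two Aichelburg–Sexl waves [7]. Eardley and Giddings [8] extended Penrose's head-on construction to nonzero impact parameter and solved it in four dimensions. Higher dimensions were treated numerically [9, 10]. For extended sources, the head-on criterion is due to Kohlprath and Veneziano [11], who also gave sufficient conditions for off-centre collisions of homogeneous beams. Head-on thresholds for smooth sources, including gaussians, were studied in Refs. [12–14]. A head-on threshold does not determine a cross section, however, and the source belonging to Eq. (1) will turn out not to be gaussian.

In this paper, we obtain the trapped-surface cross section $\hat\sigma$ of the model. We show that it vanishes for $\sqrt{\hat s}\le M_c$, that it obeys an explicit positive lower bound at all higher energies, and that

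$$
\hat\sigma=\sigma_1\left[\varepsilon+\beta\varepsilon^2+\mathcal O(\varepsilon^3)\right],\qquad \varepsilon=\ln\frac{\sqrt{\hat s}}{M_c}\to0^+ . \tag{2}
$$

The constants $M_c$, $\sigma_1$, and $\beta$ are fixed by $n$, $M_D$, and $\theta$.

We make the usual assumptions of the method. Each parton is represented classically by the lightlike limit of the static solution. Charge, colour, spin, and brane tension are neglected. An outer trapped surface is taken to signal a black hole, as it does under cosmic censorship and the null energy condition [8, 15]. Then $\hat\sigma$ is a lower bound on the full production cross section.

In Sec. 2, we derive the shock wave, the threshold, and the bound at all energies. Equation (2) is proved in Sec. 3. Numerical values and consequences for the LHC are given in Sec. 4, and Sec. 5 discusses the scope of the results.

## 2 Black Hole Production

We first need the field of a fast parton. After a redefinition of time, Eq. (1) takes the Kerr–Schild form

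$$ds^2=-dt^2+dw^2+d\mathbf x^2+U(dt+d\bar r)^2,$$

where $\mathbf x\in\mathbb R^d$, $r=|\mathbf x|$, and $\bar r^2=w^2+r^2$. We boost along $w$ with Lorentz factor $\gamma\to\infty$, holding $E=\gamma m=\sqrt{\hat s}/2$ fixed. In laboratory null coordinates $u$ and $v$,

$$w=-\gamma u+\mathcal O(1/\gamma),\qquad dt+d\bar r=\gamma(1-w/\bar r)\,du+\mathcal O(1).$$

Let $U_E$ denote $U$ with $m$ replaced by $E$. Apart from $\gamma U_E(1-w/\bar r)^2du^2$, all terms containing $U$ are bounded and tend to zero for $u\neq0$. The limit is therefore

$$
ds^2=-du\,dv+d\mathbf x^2+\Phi(r)\,\delta(u)\,du^2,\qquad
\Phi=\int_{-\infty}^\infty dw\,U_E\left(1+\frac{w^2}{\bar r^2}\right). \tag{3}
$$

We insert

$$
P(\nu,q)=\frac{q^\nu}{\Gamma(\nu)}\int_0^1d\tau\,\tau^{\nu-1}e^{-q\tau} \tag{4}
$$

and perform the gaussian integral over $w$. In units where $4\theta=1$, this gives

$$\Phi=\frac{8\pi GE}{d\,\pi^{d/2}}\int_0^1d\tau\,\tau^{d/2-1}\left(r^2+\frac1\tau\right)e^{-\tau r^2}.$$

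Differentiating and restoring $\theta$, we find

$$
-\frac12\Phi'(r)=\frac{4\pi G\sqrt{\hat s}}{\Omega_{d-1}\,r^{d-1}}\,P\!\left(\frac d2+1,\frac{r^2}{4\theta}\right). \tag{5}
$$

At large $r$ this is the Aichelburg–Sexl wave. Its transverse energy density is

$$
-\frac{\nabla^2\Phi}{16\pi G}=E\,\frac{r^2}{2d\,\theta}\,\frac{e^{-r^2/4\theta}}{(4\pi\theta)^{d/2}} . \tag{6}
$$

The density vanishes on the axis because pressure also contributes to the boosted energy, and the radial pressure in Eq. (1) is minus the energy density.

Equations (1) and (5) both contain a function $P(\nu,q)/r^{d-1}$ with $q=r^2/4\theta$. We write

$$P(\nu,q)=\frac{q^\nu e^{-q}}{\Gamma(\nu+1)}S_\nu(q),\qquad S_\nu(q)=1+\frac{q}{\nu+1}+\frac{q^2}{(\nu+1)(\nu+2)}+\cdots .$$

The logarithmic derivative of $P/r^{d-1}$ with respect to $\ln r$ is $2\nu/S_\nu-(d-1)$. Since $S_\nu'>0$, there is a single, nondegenerate maximum, located at

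$$
S_\nu(q)=\frac{2\nu}{d-1}. \tag{7}
$$

For $\nu=(d+1)/2$ the root is $q_0=r_0^2/4\theta$, and $U(r_0)=1$ fixes $m_{\min}$. For $\nu=d/2+1$ we call the root $q_c=R^2/4\theta$. We define $M_c$ as the value of $\sqrt{\hat s}$ at which the maximum of Eq. (5) equals one. At either root $P=2q^\nu e^{-q}/[(d-1)\Gamma(\nu)]$, and hence

$$
\frac{M_c}{m_{\min}}=\frac{2}{\sqrt\pi}\,\frac{q_0}{q_c^{3/2}}\,e^{\,q_c-q_0}. \tag{8}
$$

We now set $\lambda=\sqrt{\hat s}/M_c$ and $\Phi=2\lambda\phi$, and define

$$g=-\phi',\qquad j=-\nabla^2\phi=g'+\frac{d-1}{r}\,g .$$

These functions do not depend on the energy. We have $0\le g\le1$, with $g=1$ only at $r=R$.

Let the two partons pass through $\pm\mathbf a$, so that the impact parameter is $b=2a$. Following Ref. [8], we choose a bounded region $\Sigma\subset\mathbb R^d$ with smooth boundary, of any topology, and solve

$$
-\nabla^2\psi_\pm=j(|\mathbf x\mp\mathbf a|)\ \text{ in }\Sigma,\qquad \psi_\pm=0\ \text{ on }\partial\Sigma . \tag{9}
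$$

The sheets $\{u=0,\ v=-2\lambda\psi_+\}$ and $\{v=0,\ u=-2\lambda\psi_-\}$ have zero outward null expansion, and they join along $\partial\Sigma$ to form a closed surface [8, 11].

Let $N_\pm=|\nabla\psi_\pm|$ on $\partial\Sigma$. At the junction, the outgoing rays from each sheet have longitudinal rapidity $\ln(\lambda N_\pm)$ towards the other sheet. The two families of rays are therefore parallel or converging when

$$
\lambda^2N_+N_-\ge1\quad\text{everywhere on }\partial\Sigma . \tag{10}
$$

We then call $\Sigma$ trapped. Equality gives the marginally trapped surface of Ref. [8]. Nothing is gained by allowing negative expansion on the sheets, since this reduces the sources in Eq. (9) and hence $N_\pm$. We define $\hat\sigma$ as the area, in the two-dimensional impact parameter plane of the brane, of the set for which some $\Sigma$ is trapped.

We now show that $M_c$ is the threshold for all shapes and all impact parameters. Let $\mathbf X_\pm=-\nabla\phi(|\mathbf x\mp\mathbf a|)$. Equation (10) implies $\lambda(N_++N_-)\ge2$. Applying Gauss's theorem to Eq. (9) and to $\mathbf X_\pm$ gives

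$$2|\partial\Sigma|\le\lambda\oint(N_++N_-)=\lambda\oint(\mathbf X_++\mathbf X_-)\cdot\hat{\mathbf n}.$$

A trapped region therefore requires

$$
\lambda\,\mu(a)\ge1,\qquad \mu(a)=\tfrac12\max_{\mathbf x}|\mathbf X_++\mathbf X_-|\le1 . \tag{11}
$$

Thus none exists for $\lambda<1$. The value $\mu=1$ requires $\mathbf X_+$ and $\mathbf X_-$ to be the same unit vector at some point, which is possible only for $a=0$. In that case the ball of radius $R$ has $N_\pm=1$ and is trapped for $\lambda\ge1$, in agreement with the head-on criterion of Ref. [11].

Next we bound $\hat\sigma$ at all energies above threshold. Take $\Sigma$ to be a ball of radius $B>a$ centred at the origin. Then $N_+(\mathbf x)$ is the integral over the ball of $j(|\mathbf y-\mathbf a|)$ times the Poisson kernel

$$\Pi(\mathbf x,\mathbf y)=\frac{B^2-|\mathbf y|^2}{\Omega_{d-1}B\,|\mathbf x-\mathbf y|^d},\qquad|\mathbf x|=B.$$

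As a function of $\mathbf y\ne\mathbf x$, this kernel is harmonic, positive inside the ball, and negative outside it. Integrating over any other region can therefore only lower the result.

Let $r_\pm=|\mathbf x\mp\mathbf a|$. We integrate over a ball centred at $\mathbf a$ and let its radius increase to $r_+$. The mean value property gives $\Pi(\mathbf x,\mathbf a)\,\Omega_{d-1}r_+^{d-1}g(r_+)$. The same argument applies to $N_-$, so

$$
N_\pm\ge\frac{B^2-a^2}{B}\,\frac{g(r_\pm)}{r_\pm}. \tag{12}
$$

By Eq. (4) and the Cauchy–Schwarz inequality, $g(r)/r^3$ is a log-convex function of $r^2$. With $\rho^2=B^2+a^2$, we have $r_+^2+r_-^2=2\rho^2$ and $r_+r_-\ge B^2-a^2$. It follows that

$$\sqrt{N_+N_-}\ge\frac{B^2-a^2}{B}\,\frac{r_+r_-\,g(\rho)}{\rho^3}\ge g(\rho)\left(1-\frac{2a^2}{\rho^2}\right)^2 .$$

Equation (10) thus holds whenever $b^2\le2\rho^2[1-(\lambda g(\rho))^{-1/2}]$. For every $\sqrt{\hat s}>M_c$, we conclude that

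$$
\hat\sigma\ \ge\ 2\pi\max_{\rho}\ \rho^2\left[1-\frac1{\sqrt{\lambda g(\rho)}}\right]\ \ge\ 2\pi R^2\left(1-\lambda^{-1/2}\right). \tag{13}
$$

At high energy the first bound grows as $\hat s^{1/(n+1)}$, the same power as the black disk.

## 3 Cross Section Near Threshold

To determine $\hat\sigma$ itself, we must optimize over $\Sigma$. We construct regions on whose boundaries $N_+N_-$ is constant, show that no other region does better, and then calculate the constant. The first step is a standard perturbation of a ball (see, for example, Ref. [16]). The second adapts the comparison method for free boundaries that goes back to Beurling [17]. In this section we set $R=1$, and $\langle\cdot\rangle$ denotes the average over the unit sphere.

Consider the regions $r<\rho[1+\eta(\hat{\mathbf x})]$, with $\eta$ small in the Hölder space $C^{2,\alpha}$ of the sphere. We seek $\eta$ and a constant $K$ such that

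$$
N_+N_-=K,\qquad\langle(1+\eta)^d\rangle=1 . \tag{14}
$$

The second condition fixes the volume to that of the ball of radius $\rho$. When Eq. (9) is pulled back to a fixed ball, its coefficients and sources depend smoothly on $(\eta,\rho,a)$. By Schauder theory, so does $N_+N_-\in C^{1,\alpha}$.

At $a=0$, Eq. (14) is solved by $\eta=0$ and $K=g(\rho)^2$. A small deformation $\eta_l$ of harmonic degree $l$ adds $\rho g(\rho)\,\eta_l\,(r/\rho)^l$ to $\psi_\pm$. Including the displacement of the boundary, we obtain

$$
\delta(N_+N_-)=2g\,(\rho g'-lg)\,\eta_l . \tag{15}
$$

At $\rho=1$ this is $-2l\eta_l$. The operator with eigenvalues $l$ is the Dirichlet-to-Neumann map of the ball, which is an isomorphism from $C^{2,\alpha}$ to $C^{1,\alpha}$ on functions of zero mean. The $l=0$ sector is made invertible by the unknown $K$ and the volume condition.

The implicit function theorem therefore gives locally unique, smooth solutions $\eta(\rho,a)$ and $K(\rho,a)$ for small $a$ and $|\rho-1|\le2\delta$, with some fixed $\delta>0$. They are even in $a$, since reversing $a$ only exchanges $N_+$ and $N_-$. We call these regions $\Sigma_\rho$ and define

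$$K_*(a)=\max_{|\rho-1|\le\delta}K(\rho,a).$$

The maximum of $g^2$ is nondegenerate, so $K_*$ is smooth for small $a$, with $K_*(0)=1$.

We now show that there is an $a_0>0$ such that, for $a\le a_0$,

$$
\text{a trapped region exists}\iff\lambda^2K_*(a)\ge1 . \tag{16}
$$

If the inequality holds, the maximizing $\Sigma_\rho$ is trapped. For the converse, we extend the family to all $\rho>0$. To do so we multiply $\eta$ by a continuous cutoff that equals one for $|\rho-1|\le\delta$ and zero for $|\rho-1|\ge2\delta$.

In the transition range, $N_+N_-\to g(\rho)^2$ uniformly as $a\to0$. Beyond it the regions are balls, and both sources are bounded by the radial function $j_a(|\mathbf x|)=\max_{|\mathbf z|\le a}j(|\mathbf x+\mathbf z|)$. Hence

$$N_\pm\le\rho^{1-d}\int_0^\rho dr\,r^{d-1}j_a(r).$$

The right-hand side tends to $g(\rho)$ uniformly in $\rho$, because $j_a\to j$ both uniformly and in $L^1(\mathbb R^d)$. For $|\rho-1|\ge\delta$, $g$ is bounded away from one. Thus, for small $a$, $N_+N_-\le K_*$ on every member of the extended family.

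Let $\Sigma$ be any trapped region. It lies inside $\Sigma_\rho$ for large $\rho$, and we decrease $\rho$ until the two boundaries first touch. The differences $\psi_\pm^{\Sigma_\rho}-\psi_\pm^{\Sigma}$ are harmonic in $\Sigma$ and nonnegative on its boundary, so they are nonnegative throughout $\Sigma$. They vanish at the point of contact, and therefore $N_\pm^\Sigma\le N_\pm^{\Sigma_\rho}$ there. Equation (10) at that point gives $\lambda^2K_*\ge1$, which proves Eq. (16).

Larger impact parameters are excluded by Eq. (11). The function $\mu$ is continuous, is less than one for $a>0$, and tends to $1/2$ as $a\to\infty$. Hence $\sup_{a\ge a_0}\mu<1$, and for $\lambda$ close to one no region with $a\ge a_0$ is trapped.

For such $\lambda$ we also have $\lambda^2K(1+\delta,a)<1$. By continuity in $\rho$, an exactly marginal surface exists whenever a trapped one does.

It remains to expand $K$. Let $\xi$ be the cosine of the angle between $\mathbf x$ and $\mathbf a$, and define

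$$Y=\xi^2-\frac1d,\qquad\langle Y^2\rangle=\frac{2(d-1)}{d^2(d+2)},\qquad h(r)=\frac{g}{r}-g' .$$

We Taylor expand $\phi(|\mathbf x-\mathbf a|)$ and separate the traces. Its parts with $l=0$, $1$, and $2$ are, to the orders needed,

$$\phi-\frac{a^2j}{2d}-\frac{a^4\nabla^2j}{8d(d+2)},\qquad a\xi\left[g+\frac{a^2j'}{2(d+2)}\right],\qquad\frac{a^2}{2}\,hY .$$

On a ball of radius $\rho$, we subtract from each part the harmonic function with the same boundary value. A part with radial factor $f$ then contributes $-\rho^l(\rho^{-l}f)'$ to $N_+$. Thus

$$
N_\pm=g+\frac{a^2j'}{2d}+\frac{a^4(\nabla^2j)'}{8d(d+2)}\pm a\xi\left[h-\frac{a^2\rho\,(j'/\rho)'}{2(d+2)}\right]+\frac{a^2}{2}\left(\frac{2h}{\rho}-h'\right)Y+\cdots . \tag{17}
$$

The omitted terms affect $N_+N_-$ at order $a^4$, and its average only at order $a^6$. On the ball we therefore have

$$N_+N_-=g^2+a^2(K_1+QY)+\mathcal O(a^4),$$

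where

$$
K_1=\frac{gj'-h^2}{d},\qquad Q=g\left(\frac{2h}{\rho}-h'\right)-h^2 . \tag{18}
$$

Equations (14) and (15) now give

$$K=g^2+a^2K_1+a^4K_2+\mathcal O(a^6),\qquad\eta=\frac{a^2QY}{2g(2g-\rho g')}+\mathcal O(a^4).$$

We can find $K_2$ without the next term of $\eta$. Let $W(\Sigma)=\int_\Sigma\nabla\psi_+\cdot\nabla\psi_-$. Under an outward displacement $\delta n$ of the boundary, Hadamard's variational formula gives $\delta W=\oint N_+N_-\,\delta n$. Hence $\partial_\rho W/(\Omega_{d-1}\rho^{d-1})$ equals $K$ along the family $\Sigma_\rho$, and equals $\langle N_+N_-\rangle$ along the family of balls.

We join the ball to $\Sigma_\rho$ through the deformations $\tau\eta$, with $0\le\tau\le1$. Along this path,

$$N_+N_--K=(1-\tau)\,a^2QY+\mathcal O(a^4).$$

The two end regions have equal volume, so integrating the variation of $W-K|\Sigma|$ gives

$$W(\Sigma_\rho)-W(\text{ball})=a^4\,\Omega_{d-1}\,\frac{\rho^d\,Q^2\langle Y^2\rangle}{4g(2g-\rho g')}+\mathcal O(a^6).$$

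The remainder is smooth in $\rho$ and may be differentiated. Combining the result with the average of $N_+N_-$ from Eq. (17), we obtain

$$
K_2=\frac{j'^2}{4d^2}+\frac{g(\nabla^2j)'+4h\rho\,(j'/\rho)'}{4d(d+2)}
+\frac{\langle Y^2\rangle}{4}\left\{\left(\frac{2h}\rho-h'\right)^2+\rho^{1-d}\left[\frac{\rho^dQ^2}{g(2g-\rho g')}\right]'\right\}. \tag{19}
$$

As a check, take point particles in four dimensions, for which $d=2$, $g=1/\rho$, and $j=0$ on the boundary. Through order $a^4$, Eqs. (18) and (19) give $K=\rho^{-2}-2a^2\rho^{-4}+\frac43a^4\rho^{-6}$. Setting $K=1$ gives the area $2\pi\rho^2=2\pi(1-2a^2-\frac83a^4)$. This agrees with the expansion of the exact solution, Eqs. (43) and (44) of Ref. [8].

We return to our profile. Let $\kappa=-g''(1)>0$, and let $j_1$, $j_2$, and $j_3$ be the values of $j'$, $j''$, and $(\nabla^2j)'$ at $\rho=1$. Using $g(1)=1$, $g'(1)=0$, and $j=g'+(d-1)g/\rho$, we find at $\rho=1$

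$$j_1=-(\kappa+d-1),\qquad h=1,\qquad h'=\kappa-1,\qquad Q=2-\kappa,$$

$$Q'=j_2+d(\kappa-2)-2,\qquad K_1'=\frac{j_2-2\kappa+2}{d}.$$

Maximizing over $\rho$ adds $a^4K_1'^2/4\kappa$ to $K(1,a)$. Therefore $K_*=1-c_1a^2+c_2a^4+\mathcal O(a^6)$, with $c_1=1+\kappa/d$ and

$$
\begin{aligned}
c_2={}&\frac{j_1^2}{4d^2}+\frac{j_3+4(j_2-j_1)}{4d(d+2)}+\frac{(j_2-2\kappa+2)^2}{4\kappa d^2}\\
&+\frac{\langle Y^2\rangle}{8}\left\{2(\kappa-3)^2+(\kappa-2)\left[4-2j_2-\left(d+\frac\kappa2\right)(\kappa-2)\right]\right\}.
\end{aligned} \tag{20}
$$

By Eq. (6), $j=(d-1)\rho^2e^{-q_c(\rho^2-1)}$, so that

$$
\begin{aligned}
\kappa&=(d-1)(2q_c-3),\\
j_2&=(d-1)(4q_c^2-10q_c+2),\\
j_3&=-4(d-1)\,q_c\left[2q_c^2-(d+8)q_c+2d+4\right].
\end{aligned} \tag{21}
$$

Since $c_1>0$, $K_*$ decreases strictly for small $a>0$. Near threshold, the trapped impact parameters therefore fill a disk whose edge satisfies $\ln K_*(a)=-2\varepsilon$. We solve for $a^2$, use $\hat\sigma=4\pi a^2$, and restore $R^2=4\theta q_c$. This proves Eq. (2), with

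$$
\sigma_1=\frac{8\pi d\,R^2}{d+\kappa}=\frac{32\pi(n+2)\,q_c\,\theta}{n+2+(n+1)(2q_c-3)},\qquad\beta=\frac{2c_2}{c_1^2}-1 . \tag{22}
$$

## 4 Results

Table 1 lists the constants. They require only the two roots of the rapidly converging series in Eq. (7). The values of $q_0$ reproduce the remnant radii of Ref. [3].

| $n$ | $q_0$ | $q_c$ | $M_c/m_{\min}$ | $\sigma_1/\pi r_0^2$ | $\beta$ |
|---|---|---|---|---|---|
| 2 | 1.576 | 2.319 | 1.059 | 5.28 | 0.07 |
| 3 | 1.451 | 2.150 | 1.045 | 5.81 | 0.09 |
| 4 | 1.371 | 2.039 | 1.036 | 6.27 | 0.12 |
| 5 | 1.314 | 1.960 | 1.031 | 6.67 | 0.13 |
| 6 | 1.273 | 1.901 | 1.027 | 7.02 | 0.13 |
| 7 | 1.241 | 1.855 | 1.024 | 7.33 | 0.13 |

**Table 1.** Threshold and cross section coefficients from Eqs. (8) and (22). The entries are independent of $M_D$ and $\theta$.

The remnant mass was not an input to the collision problem, yet $M_c$ lies only a few percent above it. Taliotis [13] suggested an analogy between the head-on threshold and an extremal black hole, and in this model the two can be compared directly. The ring profile is essential to the agreement. A transverse gaussian would correspond to $\nu=d/2$ in Eq. (7). For $n=4$ it would form trapped surfaces at $0.31\,m_{\min}$, where the model has no black hole.

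If no black hole is lighter than $m_{\min}$, as the model supposes, the true production threshold lies between $m_{\min}$ and $M_c$. The same premise limits the energy radiated during formation at $\sqrt{\hat s}=M_c$ to a fraction $1-m_{\min}/M_c$. This ranges from 2.4% to 5.5%. For head-on collisions of point particles in the same dimensions, the area bound allows losses of 36% to 42% [8].

Table 2 compares Eq. (2) with the black disk. The black disk jumps to $\pi r_0^2$ at the remnant mass, and the smoothed step of Ref. [6] is already at half height there. The trapped-surface cross section stays zero up to $M_c$, and approaches the black disk only about 40% above the remnant mass.

| $\sqrt{\hat s}/m_{\min}$ | 1.00 | 1.05 | 1.10 | 1.20 | 1.40 |
|---|---|---|---|---|---|
| Black disk | 1.00 | 1.36 | 1.53 | 1.79 | 2.16 |
| Trapped surfaces | 0 | 0.08 | 0.38 | 0.93 | 1.95 |
| Ratio | 0 | 0.06 | 0.25 | 0.52 | 0.90 |

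**Table 2.** Parton cross sections in units of $\pi r_0^2$ for $n=4$, keeping the two calculated terms of Eq. (2).

The second-order term is less than 4% of the first throughout Table 2, although we have not bounded the constant in the third-order remainder. The benchmark of Ref. [3] has $n=4$, $\sqrt\theta=0.64$ TeV$^{-1}$, and $m_{\min}=3.6$ TeV. For it we find $M_c-m_{\min}=0.13$ TeV and $\sigma_1=17$ nb.

The threshold region is the relevant one at the LHC. Monojet data require $M_D$ to exceed 11.2 TeV for $n=2$ and 5.9 TeV for $n=6$ [18]. A remnant heavier than $M_D$ can thus be produced only where the parton distributions fall steeply.

Let $\mathcal L(M)$ be the parton luminosity integrated over $\sqrt{\hat s}>M$. To illustrate the effect, we approximate it by a power law, $\mathcal L\propto M^{-p}$. Equation (13) and the two terms of Eq. (2) then give, respectively,

$$
\sigma_{pp}\ge\frac{2\pi R^2}{2p+1}\,\mathcal L(M_c),\qquad
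\sigma_{pp}\simeq\frac{\sigma_1}{p}\left(1+\frac{2\beta}p\right)\mathcal L(M_c). \tag{23}
$$

The black disk gives at least $\pi r_0^2\,\mathcal L(m_{\min})$. For $n=4$ and $p=10$, 20, and 40, the second expression in Eq. (23) is 0.45, 0.16, and 0.04 times this value.

The spectrum changes as well. To leading order in $1/p$, the mean of $\ln(\sqrt{\hat s}/m_{\min})$ is $1/p$ for the black disk. For collisions that form a trapped surface it is $\ln(M_c/m_{\min})+2/p$. The mean energy available above the remnant mass is therefore about doubled and then shifted upward. Every such collision has at least $M_c-m_{\min}$ to release, whereas the most probable event in Ref. [3] releases almost nothing.

## 5 Discussion

The production cross section of these black holes can be bounded from their metric, with no additional parameter or choice of threshold function. Under the assumptions of Sec. 1, Eq. (13) guarantees production at every energy above $M_c$. Equation (2) is the best result that any Penrose-type surface can give near threshold. Either can replace the black disk in an event generator.

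Section 3 uses the explicit profile only from Eq. (21) onward. Equation (20), the first form of $\sigma_1$, and $\beta$ hold for any smooth, nonnegative, rapidly decreasing radial source for which $g$ has a unique, nondegenerate maximum. They therefore also extend the head-on gaussian thresholds of Refs. [13, 14] to nonzero impact parameter.

Our upper bounds concern surfaces on the incoming wavefronts. Horizons that appear later, for example on the slice used in Ref. [10], could add to the rate and could partly fill the interval between $m_{\min}$ and $M_c$. The ratios in Sec. 4 thus measure how much of the black-disk rate this construction establishes, which is the appropriate input for a conservative exclusion limit.

We have not determined the final mass and spin, which would require equations of motion for the smeared matter after the collision. Quantum corrections are also omitted, and they may be large unless $m_{\min}$ is well above $M_D$.
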